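\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\E{{\mathcal E}}
\def\OO{{\mathcal O}}
\def\YY{{\mathcal Y}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\lieg{{\mathfrak g}}
\def\liep{{\mathfrak p}}
\def\HN{\mathop{\rm HN}\nolimits}
\def\Pic{\mathop{\rm Pic}\nolimits}
\def\Red{\mathop{\rm Red}\nolimits}
\def\spec{\mathop{\rm Spec}\nolimits}
\let\ov\overline

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\stm{\refstepcounter{theorem}\paragraph{\thetheorem}}
\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\proof{\paragraph{Proof}}
\def\qed{\hfill$\square$}
\begin{document}

\centerline{\large\bf A short construction of the Harder-Narasimhan stacks}

\centerline{\large\bf for principal bundles}
\begin{center}
Claude\\
Autonomous unpublished manuscript
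\end{center}

\begin{abstract}
Let $G$ be a split reductive group in any characteristic, and $X/S$ a smooth
projective family of varieties. Assuming that semistability on curves survives
field extensions, Gurjar and Nitsure proved that the $G$-bundles equipped with
a relative canonical reduction of type $\tau$ form an algebraic stack. It is
finite and radicial over an open substack of the stack of all $G$-bundles, and
is a closed substack of that open substack if the Behrend conjecture holds.
We give a short proof of their theorem, with the same hypotheses and
conclusions. The stack is cut out of a Quot scheme, with no use of Picard
schemes, descent, or openness of semistability. The existence and uniqueness
of canonical reductions, and the restriction theorem that we need, are proved
along the way.
\end{abstract}

\section{Introduction}

Fix a field $k$, a connected split reductive group $G$ over $k$, and
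$T\subset B\subset G$ with $T$ a split maximal torus and $B$ a Borel subgroup.
Write $\ov{C}\subset\Q\otimes X_*(T)$ for the closed positive Weyl chamber.
We consider a smooth projective morphism $X\to S$ of locally noetherian
$k$-schemes, whose fibers are geometrically connected and are polarized by a
relatively very ample $\OO_{X/S}(1)$. We take the fibers to be of positive
dimension, as otherwise all degrees vanish and there is nothing to prove.

Two conditions on $G$ occur below. In both, $K$ is any extension field of $k$,
and $C$ is any smooth projective geometrically connected curve over $K$.

${\bf (*)}$ {\it If $M$ is the Levi quotient of a standard parabolic of $G$,
then a semistable principal $M$-bundle on $C$ stays semistable over every
extension field of $K$.}

{\bf The Behrend conjecture.} {\it If $\sigma: C\to E/P$ is the canonical
reduction of a principal $G$-bundle $E$ on $C$, then
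$H^0(C,(\sigma^*E)(\lieg/\liep))=0$.}

Both hold in characteristic zero; see [He] for positive characteristic.

A $G$-bundle $E$ on a fiber of $X\to S$ has a canonical parabolic reduction,
defined outside a closed subset of codimension $\ge 2$. Its type is an element
$\HN(E)\in\ov{C}$. Gurjar and Nitsure introduced a relative version of this
notion in [G-N-2], which we recall in \ref{relative}. Let $Bun_{X/S}(G)$ be the
algebraic stack whose objects over an $S$-scheme $Z$ are the $G$-bundles on
$X_Z$. For $\tau\in\ov{C}$, let $Bun^{\tau}_{X/S}(G)$ be the $S$-groupoid of
such bundles equipped with a relative canonical reduction of type $\tau$.
Our aim is to prove the main theorem of [G-N-3].

\begin{theorem}\label{stack}
Assume $(*)$. Then $Bun^{\tau}_{X/S}(G)$ is an algebraic stack. Its forgetful
morphism to $Bun_{X/S}(G)$ is schematic, separated, of finite type and
radicial, with trivial residue field extensions. The bundles whose type is not
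strictly greater than $\tau$ form an open substack
$Bun^{\ngtr\tau}_{X/S}(G)$, and the induced morphism
$Bun^{\tau}_{X/S}(G)\to Bun^{\ngtr\tau}_{X/S}(G)$ is finite.
It is a closed embedding if $G$ satisfies the Behrend conjecture.
\end{theorem}

As in [G-N-3], this comes from a statement about a single family.

\begin{theorem}\label{family}
Assume $(*)$. Let $E$ be a principal $G$-bundle on $X$, and $\tau\in\ov{C}$.

(1) The subset $S^{\ngtr\tau}(E)=\{s\in S \mid \HN(E_s)\ngtr\tau\}$ is open
in $S$.

(2) The functor which sends an $S$-scheme $Z$ to the set of relative canonical
reductions of $E_Z$ of type $\tau$ is represented by a separated $S$-scheme
$S^{\tau}(E)$ of finite type.

(3) The morphism $S^{\tau}(E)\to S$ is radicial, with trivial residue field
extensions.

(4) It induces a finite morphism $S^{\tau}(E)\to S^{\ngtr\tau}(E)$.

(5) The latter is a closed embedding if $G$ satisfies the Behrend conjecture.
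\end{theorem}

The case of characteristic zero was treated in [G-N-1] and [G-N-2]. For
curves in any characteristic, see Schieder [Sch], who also describes the
earlier work in Behrend's thesis. The proof in [G-N-3] builds a space of
reductions over the relative Picard scheme, \'etale locally on $S$, descends
it to an algebraic space, and shows that this space is a scheme. To single out
the canonical reductions, it proves by induction on dimension that
semistability is open for Levi bundles defined only outside codimension $2$.
It also depends on Behrend's uniqueness theorem [Be] and on Gurjar's
restriction theorem [Gu]. We use none of these, thanks to three changes.

First, we prove (1) before (2). Over $S^{\ngtr\tau}(E)$, every reduction of
type $\tau$ to the parabolic determined by $\tau$ is canonical, because the
canonical type is the largest one. So semistability never has to be studied
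in a family.

Second, a relative reduction is an invertible subsheaf, with flat quotient, of
a fixed vector bundle. Relative reductions therefore form a locally closed
subscheme of a Quot scheme over $S$ itself.

Third, the restriction theorem, which serves only to carry the two hypotheses
from curves to higher dimensions, has a short direct proof under $(*)$.
The canonical reductions on two independent generic hypersurfaces of a
suitable degree agree where the hypersurfaces meet, and this forces them to
come from the ambient variety.

Several ideas are borrowed. Finding the canonical reduction by maximizing a
degree is due to Behrend [Be]; see Langer [La] for higher dimensions.
Comparing two reductions through a Bruhat cell is Schieder's method on curves
[Sch], and the passage to a leading term in a representation goes back to
Ramanan and Ramanathan [R-R]. Generic hypersurfaces, their Picard groups and
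their degeneration to reducible ones are the tools of Mehta and Ramanathan
[M-R]. In place of their appeal to the Enriques-Severi lemma we show that a
map is constant on the fibers of an incidence variety, as one does for the
Grauert-M\"ulich theorem. For bundles of rank two, Hein [Hn] has studied how
the destabilizing sections over two curves meet. The use of Quot schemes with
Grothendieck's boundedness lemma is modeled on the case of sheaves
([H-L], section 2.3). Lemma \ref{specialization} is the valuative argument of
[G-N-3], which we retain and prove again.

Section 2 collects what we need about $G$. Section 3 treats canonical
reductions over a field, and section 4 the restriction theorem. Section 5
constructs the scheme of relative reductions. Theorems \ref{stack} and
\ref{family} are deduced in section 6.

\section{Some facts about roots and parabolics}

The structure theory recalled in this section can be found in [Ja], Part II,
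and [SGA3], Expos\'e XXVI.

\stm {\bf Notation.}
Let $\Delta\subset\Phi^+\subset\Phi$ be the sets of simple, positive and all
roots, and $W$ the Weyl group. A virtual character $\chi\in\Q\otimes X^*(T)$
is {\it dominant} if $\langle\chi,\alpha^{\vee}\rangle\ge0$ for all
$\alpha\in\Delta$; no condition is imposed on the center. For
$\mu,\nu\in\Q\otimes X_*(T)$, we write $\mu\le\nu$ if $\nu-\mu$ is a
non-negative combination of simple co-roots. Equivalently,
$\langle\chi,\mu\rangle\le\langle\chi,\nu\rangle$ for all dominant $\chi$.
Recall that
\begin{equation}\label{weyl}
\langle w\chi,\tau\rangle\le\langle\chi,\tau\rangle
\quad\mbox{for $\chi$ dominant, $w\in W$ and $\tau\in\ov{C}$.}
\end{equation}

The letters $P$ and $Q$ denote standard parabolics. Let $I_P\subset\Delta$ be
the set of simple roots of the Levi quotient $P/R_u(P)$, and $W_P$ its Weyl
group. The characters of $P$ are the characters of $T$ fixed by $W_P$.
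The group $W_P$ permutes the set $N_P=\Phi^+-\Z I_P$ of roots of $R_u(P)$.
The sum
$$\lambda_P=\sum_{\alpha\in N_P}\alpha$$
is a character of $P$, with $\langle\lambda_P,\alpha^{\vee}\rangle>0$ for
$\alpha\in\Delta-I_P$. For $\tau\in\ov{C}$, let $P_{\tau}$ be the standard
parabolic with
$N_{P_{\tau}}=\{\alpha\in\Phi\mid\langle\alpha,\tau\rangle>0\}$.

For a virtual character $\chi$, let $\chi^P$ be the mean of its $W_P$-orbit.
This is a virtual character of $P$, and $\chi-\chi^P\in\Q I_P$.

\begin{lemma}\label{order}
Let $\mu,\nu\in\Q\otimes X_*(T)$. Suppose that $I_P$ vanishes on $\mu$, and
that either $I_P$ vanishes on $\nu$ or $\nu\in\ov{C}$. If
$\langle\chi,\mu\rangle\le\langle\chi,\nu\rangle$ for all dominant characters
$\chi$ of $P$, then $\mu\le\nu$.
\end{lemma}

\proof Let $\chi\in\Q\otimes X^*(T)$ be dominant. For $\alpha\in\Delta-I_P$
and $w\in W_P$, the root $w^{-1}\alpha$ is positive, so
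$\langle w\chi,\alpha^{\vee}\rangle\ge0$. Thus $\chi^P$ is dominant, and
$\langle\chi,\mu\rangle=\langle\chi^P,\mu\rangle\le\langle\chi^P,\nu\rangle
\le\langle\chi,\nu\rangle$. The last step is an equality in the first case,
and follows from (\ref{weyl}) in the second. \qed

\stm\label{bruhat} {\bf Bruhat cells.}
The variety $G/Q$ is the union of the locally closed $P$-orbits $O_w=PwQ/Q$,
for $w\in W$. Taking $w$ of least length in $W_Pw$, we may assume that
$w^{-1}(I_P)\subset\Phi^+$. The group $H=P\cap wQw^{-1}$ is smooth, and
$O_w=P/H$. By the choice of $w$, the group $H$ contains $T$ and the root groups
of the positive roots in $\Z I_P$. Hence $Q_w=H\cdot R_u(P)$ contains $B$,
so it is a standard parabolic contained in $P$.

\stm\label{reps} {\bf The representations $V_{\chi}$ and $V_P$.}
For a dominant character $\chi$ of $P$, the line bundle on $G/P$ associated to
$-\chi$ is globally generated. Let $V_{\chi}$ be the dual of its space of
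sections. Evaluation at the base point gives a line $J_{\chi}\subset V_{\chi}$,
on which $P$ acts by $\chi$. For $\chi=\lambda_P$ the line bundle is the very
ample bundle $\omega_{G/P}^{-1}$. In this case we write $V_P$ for $V_{\chi}$,
and regard $G/P$ as a closed subscheme of the space ${\bf P}(V_P)$ of lines.

Fix $r\ge1$ such that this subscheme is cut out by the space $A$ of all forms
of degree $r$ that vanish on it. Let $E$ be a $G$-bundle and $L$ a line bundle
on any $k$-scheme, and let $i:L\to E(V_P)$ be a homomorphism. Evaluating the
forms on $i$ gives a homomorphism
$$q(i):L^{\otimes r}\to E(A)^{\vee}.$$
Over the open set where $i$ has rank $1$, it defines a section of
${\bf P}(E(V_P))$. This section lies in $E/P$ exactly when $q(i)$ vanishes on
that open set.

\section{Principal bundles and their canonical reductions}

In this section and the next, $(X,\OO_X(1))$ is a smooth projective
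geometrically connected variety of dimension $n\ge1$ over an extension field
$K$ of $k$, with a very ample line bundle, and $E$ is a $G$-bundle on $X$.
An open subset is {\it big} if its complement has codimension $\ge2$.
The present section does not use $(*)$.

\stm {\bf Reductions, types and degrees.}
A {\it $P$-reduction} of $E$ is a section $\sigma$ of $E/P$ over the generic
point of $X$. By properness it extends to a big open set, and gives a
$P$-bundle $\sigma^*E$ there. For a character $\chi$ of $P$, the associated
line bundle extends uniquely to a line bundle $L_{\sigma,\chi}$ on $X$.
The {\it type} $\mu(\sigma)\in\Q\otimes X_*(T)$ is defined by requiring that
$I_P$ vanish on it and that
$\langle\chi,\mu(\sigma)\rangle=\deg L_{\sigma,\chi}$ for all such $\chi$.
It is unchanged by extending $K$. The {\it degree} of $\sigma$ is the integer
$$\deg\sigma=\langle\lambda_P,\mu(\sigma)\rangle
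=\langle\lambda_B,\mu(\sigma)\rangle .$$

If $\chi$ is dominant, then $J_{\chi}\subset V_{\chi}$ makes $L_{\sigma,\chi}$
a subsheaf of $E(V_{\chi})$. It is saturated, being invertible and a subbundle
on a big open set. So if $L$ is a line bundle and $i:L\to E(V_{\chi})$ has the
same generic image, then $L_{\sigma,\chi}=L(D)$, where $D$ is the divisorial
part of the zero scheme of $i$. Hence
\begin{equation}\label{sat}
\begin{array}{c}
\langle\chi,\mu(\sigma)\rangle\ge\deg L,\ \mbox{ with equality if and only if}\\
\mbox{$i$ has rank $1$ on a big open set.}
\end{array}
\end{equation}

If $Q\subset P$, a $Q$-reduction $\sigma'$ induces a $P$-reduction $\sigma$,
and we say that $\sigma'$ {\it refines} $\sigma$. Their types then agree on
the characters of $P$, so
\begin{equation}\label{refine}
\deg\sigma'-\deg\sigma=\langle\lambda_Q-\lambda_P,\mu(\sigma')\rangle .
\end{equation}

\stm {\bf Canonical reductions.}
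Let $M=P/R_u(P)$. An $M$-bundle on a big open set is {\it semistable} if
$\deg L_{\rho,\chi}\le0$ whenever $\rho$ is a reduction to a standard
parabolic of $M$, and $\chi$ is a character of that parabolic which is
dominant for $M$ and trivial on the connected center of $M$.
A $P$-reduction $\sigma$ of $E$ is {\it canonical} if:

{\bf (C-1)} the $M$-bundle associated to $\sigma^*E$ is semistable;

{\bf (C-2)} $\deg L_{\sigma,\chi}>0$ for each non-zero character $\chi$ of $P$
that is a non-negative combination of simple roots.

\begin{lemma}\label{numerical}
Let $\sigma$ be a $P$-reduction of type $\mu$.

(a) Suppose (C-1) holds. If a $Q$-reduction $\sigma'$ refines $\sigma$, and
$\chi$ is a character of $Q$ with $\langle\chi,\alpha^{\vee}\rangle\ge0$ for
all $\alpha\in I_P$, then
$\langle\chi,\mu(\sigma')\rangle\le\langle\chi,\mu\rangle$.

(b) If no refinement of $\sigma$ has larger degree, then (C-1) holds.

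(c) (C-2) holds if and only if $\langle\alpha,\mu\rangle>0$ for all
$\alpha\in\Delta-I_P$, that is, if and only if $\mu\in\ov{C}$ and $P=P_{\mu}$.
\end{lemma}

\proof As $P/Q=M/(Q/R_u(P))$ for $Q\subset P$, reductions of the $M$-bundle
are the same as refinements of $\sigma$. Let $\varpi_{\alpha}\in\Q I_P$, for
$\alpha\in I_P$, be the fundamental weights of $M$. Then (C-1) says that
$\langle\varpi_{\alpha},\mu(\sigma')\rangle\le0$ for each $Q$-reduction
$\sigma'$ refining $\sigma$ and each $\alpha\in I_P-I_Q$.

(a) We have $\chi=\chi^P+\sum_{\alpha\in I_P-I_Q}
\langle\chi,\alpha^{\vee}\rangle\varpi_{\alpha}$, and
$\langle\chi^P,\mu(\sigma')\rangle=\langle\chi^P,\mu\rangle
=\langle\chi,\mu\rangle$.

(b) To test $\varpi_{\alpha}$, we may enlarge $Q$ so that
$I_Q=I_P-\{\alpha\}$. Then $\lambda_Q-\lambda_P$ lies in $\Z I_P$, is zero on
the co-roots of $I_Q$, and is positive on $\alpha^{\vee}$. So it is a positive
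multiple of $\varpi_{\alpha}$, and (\ref{refine}) applies.

(c) A non-zero character of $P$ does not lie in $\Q I_P$, so the stated
inequalities imply (C-2). Conversely, for $\alpha\in\Delta-I_P$, the virtual
character $\alpha^P$ is a mean of positive roots. So (C-2) gives
$\langle\alpha,\mu\rangle=\langle\alpha^P,\mu\rangle>0$. \qed

\begin{theorem}\label{canonical}
The bundle $E$ has exactly one canonical reduction $\sigma$. Write $\HN(E)$
for its type. Every reduction $\sigma'$ of $E$ satisfies:

(a) $\mu(\sigma')\le\HN(E)$;

(b) $\deg\sigma'\le\deg\sigma$, with equality only if $\sigma'$ refines
$\sigma$.

In particular, if $\tau=\HN(E)$, then $\sigma$ is the only
$P_{\tau}$-reduction of type $\tau$.
\end{theorem}

\proof {\it Existence.} The degrees of reductions are bounded above, being
degrees of invertible subsheaves of the finitely many bundles $E(V_P)$.
Among the reductions of largest degree, choose one, $\sigma$, whose parabolic
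$P$ is maximal. It satisfies (C-1) by Lemma \ref{numerical}(b). Let
$\alpha\in\Delta-I_P$, and define $P'$ by $I_{P'}=I_P\cup\{\alpha\}$.
The induced $P'$-reduction has smaller degree, so (\ref{refine}) gives
$$0<\langle\lambda_P-\lambda_{P'},\mu(\sigma)\rangle
=c\,\langle\alpha,\mu(\sigma)\rangle,$$
where $c\ge1$ is the coefficient of $\alpha$ in
$\lambda_P-\lambda_{P'}\in\Z I_{P'}$. Thus (C-2) holds.

{\it Comparison.} We prove (a) and (b) for an arbitrary canonical reduction
$\sigma$. Uniqueness follows, since by (b) any two canonical reductions
refine each other.

Put $\tau=\mu(\sigma)$ and $P=P_{\tau}$, and let $F$ be the $P$-bundle
$\sigma^*E$. Let $\sigma'$ be a $Q$-reduction. As a section of $E/Q=F(G/Q)$
over the generic point, it lies in $F(O_w)$ for some $w$ as in \ref{bruhat}.
The projection $O_w=P/H\to P/Q_w$ turns it into a $Q_w$-reduction $\sigma''$
that refines $\sigma$.

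Let $\chi$ be a dominant character of $Q$. Let $V^{\ge}$ be the sum of the
weight spaces of $V_{\chi}$ whose weights $\xi$ satisfy
$\langle\xi,\tau\rangle\ge\langle w\chi,\tau\rangle$, and define $V^{>}$ by
the strict inequality. As $P=P_{\tau}$, both are $P$-stable, and $R_u(P)$ acts
trivially on $\ov{V}=V^{\ge}/V^{>}$. The $H$-stable line
$wJ_{\chi}\subset V^{\ge}$ has weight $w\chi$, so it maps isomorphically onto
a $Q_w$-stable line $\ov{J}\subset\ov{V}$. In particular, $w\chi$ is a
character of $Q_w$.

Trivialize $F$ over an algebraic closure of $K(X)$, and write $\sigma'=pwQ$
with $p\in P$. Then $\sigma''=pQ_w$. The generic fiber of $L_{\sigma',\chi}$
is the line $pwJ_{\chi}\subset V^{\ge}$. It projects onto
$p\ov{J}\subset\ov{V}$, which is the generic fiber of $L_{\sigma'',w\chi}$.
Hence, on a big open set where all three reductions are defined,
$L_{\sigma',\chi}$ lies in the subbundle $F(V^{\ge})$, and the projection to
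$F(\ov{V})$ maps it non-trivially into the subbundle $L_{\sigma'',w\chi}$.
This gives the first inequality in
\begin{equation}\label{key}
\langle\chi,\mu(\sigma')\rangle\le\langle w\chi,\mu(\sigma'')\rangle
\le\langle w\chi,\tau\rangle .
\end{equation}
The second is Lemma \ref{numerical}(a), which applies as
$w^{-1}(I_P)\subset\Phi^+$.

Now (a) follows from (\ref{key}), (\ref{weyl}) and Lemma \ref{order}.
For (b), take $\chi=\lambda_Q$. As $N_P$ consists of all the roots that are
positive on $\tau$, we get
$$\deg\sigma'\le\sum_{\alpha\in wN_Q}\langle\alpha,\tau\rangle
\le\sum_{\alpha\in N_P}\langle\alpha,\tau\rangle=\deg\sigma .$$
Equality forces $w^{-1}(N_P)\subset N_Q$. Then $w^{-1}$ keeps every positive
root positive, so $w=1$, $Q\subset P$ and $O_w=P/Q$. This means that $\sigma'$
refines $\sigma$. \qed

\section{Restriction to generic hypersurfaces}

\stm\label{generic} {\bf The hypersurfaces $Y_m$.}
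Let $n\ge2$ and $m\ge1$. Let $\Pi_m$ be the projective space of lines in
$H^0(X,\OO_X(m))$, and $\Gamma_m\subset X\times\Pi_m$ the universal
hypersurface, which is a projective bundle over $X$. Let $Y_m$ be the generic
fiber of $\Gamma_m\to\Pi_m$, polarized by $\OO_X(1)$. By Bertini's theorem, it
is smooth and geometrically connected over $K(\Pi_m)$.

Every line bundle on $Y_m$ comes from $X$. Indeed, it extends to the smooth
variety $\Gamma_m$, whose Picard group is generated by $\Pic(X)$ and
$\OO_{\Pi_m}(1)$, and the latter is trivial on $Y_m$. For $L\in\Pic(X)$ we
have $\deg(L|_{Y_m})=m\deg L$.

As $Y_m\to X$ is flat, it preserves generic points, and big open sets pull
back to big open sets. So a reduction of $E$ of type $\mu$ restricts to a
reduction of $E|_{Y_m}$ of type $m\mu$. By Theorem \ref{canonical}(a),
\begin{equation}\label{res}
m\HN(E)\le\HN(E|_{Y_m}).
\end{equation}

\begin{proposition}\label{restriction}
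Assume $(*)$, and let $\sigma$ be the canonical reduction of $E$.

(a) For every field extension $K'/K$, the reduction $\sigma_{K'}$ is
canonical.

(b) If $n\ge2$, then $\sigma|_{Y_m}$ is canonical for some $m\ge1$.
\end{proposition}

\proof For $n=1$, (a) follows from $(*)$, as (C-2) depends only on $P$ and the
type. So let $n\ge2$, and assume (a) in dimension $n-1$, over all fields.
It is enough to prove (b). For if $m$ is as in (b), then the generic
hypersurface $\widetilde{Y}_m$ of $X_{K'}$ is a base change of $Y_m$, so
$$m\HN(E)\le m\HN(E_{K'})\le\HN(E|_{\widetilde{Y}_m})=\HN(E|_{Y_m})=m\HN(E),$$
and (a) follows from the last assertion of Theorem \ref{canonical}.

{\it Step (1): the choice of $m$.} Write the degree of the canonical reduction
of $E|_{Y_m}$ as $m\,d_m$. By \ref{generic}, $d_m$ is an integer. It is
non-negative, as the $G$-reduction has degree $0$. Choose $m$ such that $d_m$
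is least.

The canonical reduction on $Y_{2m}$, to $P$ say, gives a line bundle $L$ on $X$
of degree $d_{2m}\ge d_m$, and a non-zero homomorphism $i:L\to E(V_P)$ over
$Y_{2m}$ with $q(i)=0$.

{\it Step (2): degeneration.} Take sections $f',f''$ of $\OO_X(m)$ and $g$ of
$\OO_X(2m)$ whose coordinates, in bases defined over $K$, are independent
variables. Let $K_1$ be the field generated over $K$ by these variables.
The hypersurfaces $Y'=\{f'=0\}$ and $Y''=\{f''=0\}$ of $X_{K_1}$ are base
changes of $Y_m$. By induction, the canonical reductions on them are the
pullbacks of the one on $Y_m$, and so have degree $m\,d_m$.

Let $R=K_1[t]_{(t)}$ and $\YY=\{f'f''+tg=0\}\subset X_R$. This scheme is flat
over $R$. Its generic fiber is a base change of $Y_{2m}$, and its closed fiber
is the reduced scheme $Y'\cup Y''$. Pull $i$ back to the generic fiber.
The $R$-module $H^0(\YY,L^{-1}\otimes E(V_P))$ is a lattice in the space of
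sections on that fiber. So after multiplication by a power of $t$, the
homomorphism $i$ extends to $\YY$ and is non-zero on $Y'\cup Y''$.
By flatness, $q(i)=0$ on $\YY$.

Say $i$ is non-zero on $Y'$. It then defines a $P$-reduction $\sigma'$ of
$E|_{Y'}$. Theorem \ref{canonical}(b) and (\ref{sat}) give
$$m\,d_m\ge\deg\sigma'\ge\deg(L|_{Y'})=m\,d_{2m}\ge m\,d_m .$$
So equality holds throughout. Hence $\sigma'$ refines the canonical reduction
on $Y'$, and $i$ has rank $1$ on a big open subset of $Y'$.

Let $y$ be a generic point of $Y'\cap Y''$, which is non-empty as $n\ge2$.
It has codimension $1$ in $Y'$, so $i(y)\ne0$. Therefore $i$ is non-zero on
$Y''$ as well, and by the same argument it defines a refinement $\sigma''$ of
the canonical reduction on $Y''$. Both $\sigma'(y)$ and $\sigma''(y)$ are the
line spanned by $i(y)$. Thus {\it the canonical reductions on $Y'$ and $Y''$
have the same value at $y$.}

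{\it Step (3): return to $X$.} The function field of $Y_m$ is that of
$\Gamma_m$, which is $K(X)(u)$ for a tuple $u$ of variables. The canonical
reduction on $Y_m$, to $Q$ say, is a $K(X)(u)$-valued point $\phi(u)$ of the
generic fiber of $E/Q\to X$.

The scheme $\Gamma_m\times_X\Gamma_m$ is integral, with function field
$K(X)(u,v)$ for a second tuple $v$ of variables. Its base change under the
flat morphism $(f',f''):\spec K_1\to\Pi_m\times\Pi_m$ is $Y'\cap Y''$.
So $y$ lies over its generic point, and Step (2) says that $\phi(u)=\phi(v)$.
In an affine chart, the coordinates of $\phi$ therefore lie in
$K(X)(u)\cap K(X)(v)=K(X)$.

Thus $\phi$ is the restriction of a $Q$-reduction $\rho$ of $E$. By
(\ref{res}), we have $m\mu(\rho)=\HN(E|_{Y_m})\ge m\HN(E)$. Moreover
$Q=P_{\mu(\rho)}$, as $\phi$ is canonical. Theorem \ref{canonical} now gives
$\mu(\rho)=\HN(E)$ and $\rho=\sigma$. \qed

\begin{corollary}\label{rigid}
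Assume $(*)$ and the Behrend conjecture for $G$. If $\sigma:U\to E/P$ is the
canonical reduction, with $U$ big, then $H^0(U,(\sigma^*E)(\lieg/\liep))=0$.
\end{corollary}

\proof For $n=1$ this is the conjecture. For $n\ge2$, take $m$ as in
Proposition \ref{restriction}(b). A non-zero section is non-zero at the
generic point, so it pulls back to a non-zero section on a big open subset of
$Y_m$. This is impossible by induction on $n$. \qed

\section{Relative reductions in families}

We return to the family $X\to S$ of the Introduction, with a $G$-bundle $E$
on $X$. In this section $S$ is affine and noetherian, and the fibers have a
constant dimension $n$.

\stm\label{relative} {\bf Relative reductions} ([G-N-2], [G-N-3]).
Let $Z$ be any $S$-scheme. A {\it relative $P$-reduction} of $E_Z$ is an
isomorphism class of pairs $(L,i)$, with $L$ a line bundle on $X_Z$ and
$i:L\to E_Z(V_P)$ injective, subject to two conditions:

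(i) the open set $U$ where $i$ has rank $1$ is big in each fiber $X_z$;

(ii) the resulting section of ${\bf P}(E_Z(V_P))$ over $U$ lies in $E_Z/P$.

It is a {\it relative canonical reduction of type $\tau$} if the reduction it
gives on each fiber is canonical of type $\tau$.

Condition (i) makes $i$ injective on each fiber. So by itself it implies that
$i$ is injective with $Z$-flat cokernel ([EGA] IV, 11.3.7). It also makes $U$
schematically dense in $X_Z$ ([EGA] IV, 11.10.10), so that (ii) becomes the
equation $q(i)=0$ on all of $X_Z$.

\begin{lemma}\label{specialization}
Let $S$ be the spectrum of a discrete valuation ring, and $\sigma$ a
$P$-reduction on the generic fiber. Then $\sigma$ specializes to a
$P$-reduction $\sigma_0$ on the closed fiber $X_0$, and
$\mu(\sigma)\le\mu(\sigma_0)$. Equality holds if and only if $\sigma$ extends
to a relative reduction over $S$, whose closed fiber is then $\sigma_0$.
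\end{lemma}

\proof The scheme $X$ is regular and integral, and $E/P\to X$ is proper.
So the largest open set $U\subset X$ to which $\sigma$ extends contains all
points of codimension $1$. One of these is the generic point of $X_0$, and
this defines $\sigma_0$.

Let $\chi$ be a dominant character of $P$. By regularity, the line subbundle
of $E(V_{\chi})|_U$ given by $\sigma$ extends to a homomorphism
$i_{\chi}:L_{\chi}\to E(V_{\chi})$ from a line bundle on $X$. The degree of
$L_{\chi}$ is the same on both fibers, so (\ref{sat}) gives
$$\langle\chi,\mu(\sigma_0)\rangle\ge\deg(L_{\chi}|_{X_0})
=\langle\chi,\mu(\sigma)\rangle,$$
with equality if and only if $i_{\chi}$ has rank $1$ on a big open subset of
$X_0$. By Lemma \ref{order}, $\mu(\sigma)\le\mu(\sigma_0)$.

If the types are equal, the pair $(L_{\chi},i_{\chi})$ for $\chi=\lambda_P$
satisfies (i). It satisfies (ii) as $q(i_{\chi})$ vanishes generically.
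Conversely, if $\sigma$ extends to a relative reduction, then $U\cap X_0$ is
big in $X_0$. Then equality holds for all $\chi$, and
$\mu(\sigma_0)\le\mu(\sigma)$ by Lemma \ref{order}. \qed

\stm\label{tools} {\bf Results of Grothendieck.}
We use the following facts, in which $\E$ is a vector bundle on $X$.

(A) The functor which sends an $S$-scheme $Z$ to the set of finitely presented
$Z$-flat quotients of $\E_Z$ with a given Hilbert polynomial is represented by
a projective $S$-scheme ([Gr]; see [A-K], Theorem 2.6, for arbitrary $Z$).

(B) Consider the torsion-free quotients of the bundles $\E_s$, where $s$ runs
over the field-valued points of $S$. Among their Hilbert polynomials $h(t)$,
only finitely many have the coefficient of $t^{n-1}$ below a given bound
([Gr], Lemme 2.5; see also [H-L], Lemma 1.7.9).

(C) Given a homomorphism of vector bundles on $X_Z$, with $Z$ noetherian,
there is a closed subscheme of $Z$ through which $Z'\to Z$ factors exactly
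when the homomorphism vanishes on $X_{Z'}$ ([EGA] III, 7.7.8 and 7.7.9).

(D) Any specialization between distinct points of a noetherian scheme is
realized by a morphism from the spectrum of a discrete valuation ring, and
such rings suffice in the valuative criterion for properness
([EGA] II, 7.1.9 and 7.3.8).

\begin{proposition}\label{quot}
Let $d\in\Q$. The functor of relative $P$-reductions that have degree $\ge d$
on each fiber is represented by a separated $S$-scheme $\Red_{P,d}$ of finite
type. The type of the universal reduction is a locally constant function on
$\Red_{P,d}$.
\end{proposition}

\proof Put $\E=E(V_P)$. By \ref{relative}, a relative reduction over $Z$ is
the same as a finitely presented $Z$-flat quotient of $\E_Z$ whose kernel
$i:L\to\E_Z$ is invertible and satisfies (i) and $q(i)=0$. On each fiber this
quotient is torsion-free, as $L_z$ is saturated. The inequality
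$\deg L_z\ge d$ bounds from above the coefficient of $t^{n-1}$ in its Hilbert
polynomial. By (B), only finitely many Hilbert polynomials occur.

Consider the disjoint union of the corresponding schemes given by (A).
The universal kernel is flat over it and commutes with base change. So it is
invertible at a point if and only if its restriction to the fiber is
invertible there. As $X\to S$ is proper, the condition that the kernel be
invertible defines an open subscheme. In it, the condition $\deg L_z\ge d$ is
open and closed. Condition (i) is open, by semicontinuity of the fiber
dimension of the zero scheme of $i$. The condition $q(i)=0$ is closed by (C).
The resulting locally closed subscheme is $\Red_{P,d}$.

By (D) and Lemma \ref{specialization}, the type does not change under
specialization in $\Red_{P,d}$. So it is constant on each of the finitely many
irreducible components, hence locally constant. \qed

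\section{The algebraic stacks of canonical reductions}

We now assume $(*)$. By Proposition \ref{restriction}(a), the type $\HN(E_s)$
can be computed over any extension of the residue field $\kappa(s)$, and
relative canonical reductions pull back to relative canonical reductions.

\paragraph{Proof of Theorem \ref{family}}
The assertions are local on $S$, so we may work in the setting of section 5.
Put $d=\langle\lambda_B,\tau\rangle$. As $\lambda_B$ is dominant, a reduction
of type $\ge\tau$ has degree $\ge d$.

(1) By Theorem \ref{canonical}(a), $\HN(E_s)>\tau$ if and only if $E_s$ has a
reduction of type $>\tau$ over some extension of $\kappa(s)$. So the set of
such $s$ is the image of an open and closed subscheme of
$\coprod_P\Red_{P,d}$, and is constructible by Chevalley's theorem. It is
stable under specialization by \ref{tools}(D) and Lemma \ref{specialization}.
Hence it is closed.

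(2) Put $P=P_{\tau}$. Define $S^{\tau}(E)$ to be the open subscheme of
$\Red_{P,d}$ consisting of the points that have type $\tau$ and lie over
$S^{\ngtr\tau}(E)$. It is separated and of finite type over $S$.

To see that it represents the functor, it is enough to look at fibers.
A canonical reduction of $E_z$ of type $\tau$ is a $P$-reduction by Lemma
\ref{numerical}(c), and it lies over $S^{\ngtr\tau}(E)$. Conversely, suppose
that $E_z$ has a $P$-reduction of type $\tau$, and that $\HN(E_z)\ngtr\tau$.
Theorem \ref{canonical} shows first that $\HN(E_z)=\tau$, and then that the
reduction is canonical.

(3) By uniqueness of canonical reductions over every field, the morphism
$S^{\tau}(E)\to S$ is injective on field-valued points, that is, radicial.
If $x\in S^{\tau}(E)$ lies over $s$, then $\HN(E_s)=\tau$. So the canonical
reduction of $E_s$ is a $\kappa(s)$-rational point of the fiber over $s$.
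This point must be $x$, so $\kappa(x)=\kappa(s)$.

(4) Let $R$ be a discrete valuation ring, and let
$\spec R\to S^{\ngtr\tau}(E)$ be given, along with a $P$-reduction $\sigma$ of
type $\tau$ on the generic fiber. Let $E_0$ be the bundle on the closed fiber.
Lemma \ref{specialization} and Theorem \ref{canonical}(a) give
$$\tau\le\mu(\sigma_0)\le\HN(E_0).$$
As $\HN(E_0)\ngtr\tau$, both are equalities. By Lemma \ref{specialization},
$\sigma$ extends to an $R$-valued point of $S^{\tau}(E)$. Thus
$S^{\tau}(E)\to S^{\ngtr\tau}(E)$ is proper. Being injective, it is finite.

(5) By (3) and (4), a non-empty fiber is the spectrum of an artinian local
algebra over $K=\kappa(s)$, with residue field $K$. By Nakayama's lemma, it is
enough to show that this algebra is $K$, that is, that its tangent space
is zero.

A tangent vector is a relative reduction $(L,i)$ over
$K[\epsilon]/(\epsilon^2)$ that lifts the canonical reduction
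$\sigma:U\to E_s/P$, where $U$ is the big open set on which $i$ has rank $1$.
Over $U$, it is a first order deformation of the section $\sigma$. Such
deformations are classified by
$$H^0(U,\sigma^*T_{(E_s/P)/X_s})=H^0(U,(\sigma^*E_s)(\lieg/\liep)),$$
which vanishes by Corollary \ref{rigid}. So over $U$, the subsheaf $i(L)$
equals the one given by the constant deformation. As
$X_s\otimes K[\epsilon]/(\epsilon^2)$ is Cohen-Macaulay, each locally free
sheaf on it is the direct image of its restriction to $U$. Hence the two
subsheaves are equal everywhere, and the tangent vector is zero. \qed

\paragraph{Proof of Theorem \ref{stack}}
The algebraicity of $Bun_{X/S}(G)$ is well known; it is a special case of
[H-R], Theorem 1.2. Let $Z\to Bun_{X/S}(G)$ be a morphism from any scheme,
given by a bundle $E$ on $X_Z$. By finite presentation, Zariski locally on $Z$
the bundle $E$ is the pullback of a bundle $E'$ on $X_{Z'}$, with $Z'$ of
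finite type over $S$. There, the locus where the type is $\ngtr\tau$ is the
inverse image of the open set $(Z')^{\ngtr\tau}(E')$, and
$$Z\times_{Bun_{X/S}(G)}Bun^{\tau}_{X/S}(G)=Z\times_{Z'}(Z')^{\tau}(E').$$
These schemes glue, as relative reductions form a Zariski sheaf. So
$Bun^{\ngtr\tau}_{X/S}(G)$ is an open substack, and the forgetful morphism is
schematic. In particular, $Bun^{\tau}_{X/S}(G)$ is an algebraic stack.
The remaining assertions follow from Theorem \ref{family} by base change;
for residue fields, note that a radicial scheme over a field which has a
rational point keeps both properties over any extension field. \qed

\rem For the closed embedding, it is enough to know the Behrend conjecture
for curves over an algebraic closure of $k$. Indeed, a counterexample of type
$\tau$ over any $K$ spreads out to a family of curves with a reduction of type
$\tau$, over an integral $k$-scheme $S$ of finite type. The open set
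$S^{\ngtr\tau}(E)$ contains the generic point. At its closed points the
reduction is canonical, and the space of sections is non-zero by
semicontinuity.

\bigskip

{\footnotesize
\parskip=2pt
{\large\bf References}

\bigskip

[A-K] Altman, A. and Kleiman, S. : Compactifying the Picard scheme.
Adv. Math. 35 (1980), 50-112.

[Be] Behrend, K. : Semi-stability of reductive group schemes over curves.
Math. Ann. 301 (1995), 281-305.

[EGA] Grothendieck, A. and Dieudonn\'e, J. :
{\it \'El\'ements de g\'eom\'etrie alg\'ebrique}. Publ. Math. IHES (1960-1967).

[Gr] Grothendieck, A. : Techniques de construction et th\'eor\`emes
d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert.
S\'eminaire Bourbaki, expos\'e 221 (1960/61).

[Gu] Gurjar, S. : Restriction theorems for principal bundles in arbitrary
characteristic. J. Algebra 426 (2015), 79-91.

[G-N-1] Gurjar, S. and Nitsure, N. : Schematic Harder-Narasimhan
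stratification for families of principal bundles and $\Lambda$-modules.
Proc. Indian Acad. Sci. (Math. Sci.) 124 (2014), 315-332.

[G-N-2] Gurjar, S. and Nitsure, N. : Schematic Harder-Narasimhan
stratification for families of principal bundles in higher dimensions.
Math. Zeit. 289 (2018), 1121-1142.

[G-N-3] Gurjar, S. and Nitsure, N. : Harder-Narasimhan stacks for principal
bundles in higher dimensions and arbitrary characteristics. arXiv:1605.08997.

[H-R] Hall, J. and Rydh, D. : Coherent Tannaka duality and algebraicity of
Hom-stacks. Algebra Number Theory 13 (2019), 1633-1675.

[Hn] Hein, G. : Restriction of stable rank two vector bundles in arbitrary
characteristic. arXiv:math/9904102.

[He] Heinloth, J. : Bounds for Behrend's conjecture on the canonical
reduction. Int. Math. Res. Not. (2008), rnn045.

[H-L] Huybrechts, D. and Lehn, M. : {\it The Geometry of Moduli Spaces of
Sheaves}, 2nd edition. Cambridge University Press (2010).

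[Ja] Jantzen, J. C. : {\it Representations of Algebraic Groups}, 2nd edition.
American Math. Soc. (2003).

[La] Langer, A. : Semistable principal $G$-bundles in positive characteristic.
Duke Math. J. 128 (2005), 511-540.

[M-R] Mehta, V. B. and Ramanathan, A. : Semistable sheaves on projective
varieties and their restriction to curves. Math. Ann. 258 (1982), 213-224.

[R-R] Ramanan, S. and Ramanathan, A. : Some remarks on the instability flag.
T\^ohoku Math. J. 36 (1984), 269-291.

[Sch] Schieder, S. : The Harder-Narasimhan stratification of the moduli stack
of $G$-bundles via Drinfeld's compactifications. Selecta Math. 21 (2015),
763-831. arXiv:1212.6814.

[SGA3] Demazure, M. and Grothendieck, A. : {\it Sch\'emas en groupes III}.
Lecture Notes in Math. 153, Springer (1970).

}

\end{document}
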